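\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\DCF}{\mathrm{DCF}_0}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qa}{\mathbb Q^{\mathrm{alg}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Reducts that define the derivation]
{Reducts of differentially closed fields that define the derivation
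but are not model complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aslanyan proved that a reduct of a differentially closed field which keeps the
field structure and defines the derivation is model complete, provided that its
theory is inductive. We show that this proviso cannot be removed, and that no
bound on quantifier complexity holds without it. For every $N\geq1$ we construct
a relation, definable without parameters in $\DCF$, from which the derivation can
be defined by a $\Pi_N$ formula but not by a $\Sigma_N$ formula, even with
parameters. Arbitrarily high quantifier complexity is also shown to occur among
reducts that do not define the derivation. The main tool is an Ax--Schanuel
theorem without exceptional cases for a family of Jordan--Pochhammer systems.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\noindent
A set $P$ definable in a differentially closed field $(F,\delta)$ can be studied
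in the reduct $F_P=(F;+,\cdot,0,1,P)$, which remembers only $P$ and the field
operations. For some $P$ nothing is lost, because $\delta$ can be defined from
$P$. For others the reduct is a new structure. The best known case is the
exponential equation $\delta y=y\,\delta x$, whose reduct was axiomatised by
Kirby \cite{Kirby} by means of Ax's theorem \cite{Ax}. Aslanyan \cite{Asl} posed
the problem of finding the dividing line between the two kinds of reduct. Its
connection with Ax--Schanuel inequalities is developed in \cite{Asl2}.

Model completeness is a natural candidate. It is observed in \cite{Asl} that the
reduct is model complete whenever $\delta$ is existentially definable in it. The
last section of that paper takes up the question whether every reduct that
defines $\delta$ is model complete. The answer is shown to be positive when the
theory of the reduct is inductive, that is, $\Pi_2$-axiomatisable. This suffices
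to prove that the exponential equation does not define $\delta$, but it leaves
the general question open.

We answer it in the negative, at every level of the quantifier hierarchy.
\emph{For each $N\geq1$ there is a $\varnothing$-definable set $P$ such that
$\delta$ is definable in $F_P$ by a $\Pi_N$ formula without parameters, but by no
$\Sigma_N$ formula with parameters.} The theory of $F_P$ is then not model
complete, and we show that it is not $\Pi_{N+1}$-axiomatisable either. This is
Theorem \ref{main}. A variant, Theorem \ref{second}, gives reducts of arbitrarily
high quantifier complexity in which $\delta$ is not definable. Our sets are
Kolchin constructible, as the setting of \cite{Asl} allows. We do not decide
whether there are Kolchin closed examples.

To hide a relation $Y$ behind a quantifier, one attaches witnesses to the tuples
outside $Y$ and names only the relation between tuples and witnesses. This device
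is due to Marker \cite{MarkerSigma}. In an abstract structure the witnesses can
be added freely. Here they must already lie in $F$, as solutions of a
differential equation, and the field operations can then expose $Y$. For
instance, if the equation has an addition law, the missing witnesses may be
computed from those of other tuples. So we need equations, depending on any number
of variables, whose solutions at distinct nonconstant tuples are never related in
this way, however the tuples depend on one another algebraically.

In Section \ref{slin} we write down such equations. They are Jordan--Pochhammer
systems whose exponents are $\Q$-linearly independent algebraic numbers.
Exponents of this kind are a familiar way to exclude relations (see, for example,
\cite[Section 5]{Jin}), and the study of such systems through the Lie algebra
generated by their residues is also well established \cite{Marin}. What we have to
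add is that this Lie algebra is as large as possible along \emph{every} curve. In
Section \ref{sind} we deduce the independence of solutions. The argument there
uses Ax's method \cite{Ax} together with the Maurer--Cartan equation, as in the
work of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. In Section
\ref{schange} we change the derivation while keeping a prescribed set of
solutions, and in Section \ref{sred} we construct the reducts.

\section{Quantifiers and differentials}\label{sprel}
\noindent
All fields have characteristic zero. We use the following standard facts, for
which see \cite{MarkerDF}. The theory $\DCF$ eliminates quantifiers, and its
models are existentially closed. The constants of a differential closure of $K$
are algebraic over those of $K$. If $K\subseteq E$ are differential fields, then
$K$ and the constants of $E$ are linearly disjoint over the constants of $K$.

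A $\Sigma_n$ formula is a prenex formula with $n$ alternating blocks of
quantifiers, the first one existential, and $\Pi_n$ is the dual class. In
\cite{Asl} an element $t$ with $\delta t=1$ is named. This makes no difference
here, since our definitions use no parameters and our lower bounds allow any.
The lower bounds come from the easy half of Keisler's sandwich criterion
\cite{CK}.

\begin{lemma}\label{sandwich}
Let $n\geq1$, and let $M_0\subseteq\dots\subseteq M_n$ be a chain of
substructures with $M_i\preceq M_{i+2}$ for $0\leq i\leq n-2$. Then every
$\Sigma_n$ formula true of a tuple in $M_0$ is true of it in $M_1$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. By induction, $\Sigma_{n-1}$ formulas pass from $M_1$ to
$M_2$. Since $M_0\preceq M_2$, they pass from $M_1$ down to $M_0$ for tuples in
$M_0$. So $\Pi_{n-1}$ formulas, and hence $\Sigma_n$ formulas, pass from $M_0$ to
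$M_1$.
\end{proof}

For fields $k\subseteq K\subseteq E$ we have the exact sequence of K\"ahler
differentials
\begin{equation}\label{exact}
0\to E\otimes_K\Omega_{K/k}\to\Omega_{E/k}\to\Omega_{E/K}\to0.
\end{equation}
We use the same symbol for a form and its images under these maps. A derivation
$\delta$ that vanishes on $k$ is identified with the linear map
$f\,dg\mapsto f\,\delta g$ on $\Omega_{E/k}$.

If $k$ is any differential subfield of $(E,\delta)$, the \emph{Lie derivative} on
$\Omega_{E/k}$ is given by $L(f\,dg)=\delta f\,dg+f\,d(\delta g)$. A form $\xi$
is \emph{horizontal} if $L\xi=0$. Horizontal forms that are linearly independent
over the constants of $E$ are linearly independent over $E$. To see this, apply
$L$ to a shortest relation in which one coefficient is $1$.

We call $\xi$ \emph{torsion} if $\xi,L\xi,L^2\xi,\dots$ span a finite-dimensional
$E$-space. Every $E$-linear combination of horizontal forms is torsion. The form
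$dx$ is torsion if and only if $x$ is differentially algebraic over $k$.

\section{A family of linear equations}\label{slin}
\noindent
Fix $N\geq1$, and define integers by
$$r_1=2,\qquad n_m=5r_m^2,\qquad r_{m+1}=r_m+1+(n_m-1)^2.$$
Fix a polynomial over $\Q$ of degree greater than $n_N^2$ whose roots are real
and positive and whose Galois group is the full symmetric group. Such a polynomial
exists by weak approximation: take it close to $\prod(X-i)$ over $\mathbb R$, with
suitable factorisations modulo three primes. Let $\Gamma\subseteq\Qa$ be its set
of roots. If $\gamma\neq\gamma'$ are in $\Gamma$ and $n\leq n_N$, then $\gamma$
has degree greater than $n$ over $\Q$, and so does $\gamma'$ over $\Q(\gamma)$.
Therefore
\begin{equation}\label{indep}
1,\gamma,\dots,\gamma^n,\gamma',\dots,\gamma'^{\,n}
\quad\text{are linearly independent over }\Q.
\end{equation}
From now on our fields contain $\Qa$, which we also view inside $\mathbb C$.

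\begin{definition}
A \emph{site} in a field $F$ is a triple $s=(m,\gamma,a)$, where $1\leq m\leq N$,
$\gamma\in\Gamma$ and $a\in F^{r_m}$, such that the $n_m$ elements
$$x_i=a_i+\gamma^i\quad(1\leq i\leq r_m),\qquad x_i=\gamma^i\quad(r_m<i\leq n_m)$$
are distinct. We call $m$ the \emph{level} of $s$. The site \emph{lies in} a
subfield if all the $a_i$ do. In a differential field it is \emph{constant} if all
the $a_i$ are.
\end{definition}

For every $m$ and $a\in F^{r_m}$ there is $\gamma$ such that $(m,\gamma,a)$ is a
site. Indeed, by \eqref{indep} each equation $x_i=x_j$ holds for at most one
$\gamma\in\Gamma$.

Fix a site and write $r=r_m$, $n=n_m$ and $c_i=\gamma^i$. For
$S\subseteq\{1,\dots,n\}$ put $c_S=\sum_{i\in S}c_i$. Let $e_1,\dots,e_n$ be the
standard basis of $n$-space, let $V$ be the hyperplane $\sum c_iu_i=0$, and let
$V_S$ consist of the vectors of $V$ supported in $S$. Over $\mathbb C$ we use the
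inner product $\langle u,u'\rangle=\sum c_iu_i\overline{u'_i}$. The orthogonal
projection $\pi_S$ onto $V_S$ is given by
$$(\pi_Su)_i=u_i-c_S^{-1}\sum_{h\in S}c_hu_h\quad(i\in S),\qquad
(\pi_Su)_i=0\quad(i\notin S).$$
The operators $T_{ij}u=(u_i-u_j)(c_je_i-c_ie_j)$ satisfy
\begin{equation}\label{proj}
\sum_{i<j,\ i,j\in S}T_{ij}=c_S\,\pi_S.
\end{equation}
Let $T^0_{ij}$ be the traceless part of the restriction of $T_{ij}$ to $V$. In the
basis $(c_ne_i-c_ie_n)_{i<n}$ of $V$, its entries are rational functions of
$\gamma$ over $\Q$.

\begin{definition}
Let $s$ be a site in a differential field $(F,\delta)$. A \emph{solution at $s$}
is a matrix $Z\in\SL_{n-1}(F)$ such that
$$\delta Z=A_sZ,\qquad\text{where}\quad
A_s=\sum_{i<j}\frac{\delta(x_i-x_j)}{x_i-x_j}\,T^0_{ij}.$$
\end{definition}

If $F$ is differentially closed with constants $C$, then solutions exist at every
site, and they form one coset $Z\cdot\SL_{n-1}(C)$. For any $Z\in\SL_{n-1}(F)$ we
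define traceless matrices of differential forms
$$\omega_s=\sum_{i<j}\frac{d(x_i-x_j)}{x_i-x_j}\,T^0_{ij},\qquad
\eta(s,Z)=Z^{-1}(dZ-\omega_sZ),$$
the differentials being taken over a field of constants containing $\Qa$. Thus $Z$
is a solution if and only if $\delta$ annihilates $\eta(s,Z)$. The
\emph{coordinates} of $\eta(s,Z)$ are its coefficients in a fixed basis of
$\fsl_{n-1}(\Q)$.

\begin{lemma}\label{flat}
The form $\eta=\eta(s,Z)$ satisfies $d\eta+\eta\wedge\eta=0$. If $Z$ is a
solution, then $L\eta=0$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_s$ and $A=A_s$. Clearly $d\omega=0$. We recall why
$\omega\wedge\omega=0$ (cf.\ \cite{Kohno}). The projections $\pi_S$ and $\pi_{S'}$
commute when $S$ and $S'$ are nested or disjoint. By \eqref{proj}, the $T_{ij}$
for disjoint pairs commute, and
$[T_{ij},T_{jh}]=[T_{jh},T_{hi}]=[T_{hi},T_{ij}]$. Put $f_1=x_i-x_j$,
$f_2=x_j-x_h$ and $f_3=x_h-x_i$. The triple $\{i,j,h\}$ then contributes to
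$\omega\wedge\omega$ a multiple of $d\log(f_2/f_1)\wedge d\log(f_3/f_1)$, which
vanishes because $f_1+f_2+f_3=0$. Hence
$d\eta+\eta\wedge\eta=Z^{-1}(\omega\wedge\omega-d\omega)Z=0$.

Contracting $\omega\wedge\omega=0$ with $\delta$ gives $A\omega=\omega A$. Also
$L\omega=dA$. So if $\delta Z=AZ$, then
$$L(dZ-\omega Z)=d(AZ)-(dA)Z-\omega AZ=A(dZ-\omega Z).$$
Since $\delta(Z^{-1})=-Z^{-1}A$, we get $L\eta=0$.
\end{proof}

For the rest of this section, $K$ is a function field of one variable over an
algebraically closed field $k$, and $v$ ranges over its normalised valuations over
$k$.

\begin{lemma}\label{three}
Let $y,y'\in K\setminus k$. If $y-\kappa$ and $y'-\kappa$ have the same divisor of
zeros for three distinct values $\kappa_1,\kappa_2,\kappa_3\in k$, then $y=y'$.
\end{lemma}

\begin{proof}
The functions $(y-\kappa_1)/(y-\kappa_2)$ and $(y'-\kappa_1)/(y'-\kappa_2)$ have
the same divisor. They take the same nonzero value at a zero of $y-\kappa_3$, so
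they are equal.
\end{proof}

For a site in $K$, put $v_{ij}=v(x_i-x_j)$, with $v_{ii}=\infty$, and let
$$R_v=\sum_{i<j}v_{ij}T_{ij},$$
acting on $V$. Its traceless part is the residue of $\omega_s$ at $v$. The
\emph{ball} of radius $\ell\in\Z$ about $i$ is
$B_v(i,\ell)=\{h:v_{ih}\geq\ell\}$. The balls of each radius partition
$\{1,\dots,n\}$. If $\ell_0\leq\min v_{ij}$, then \eqref{proj} gives
\begin{equation}\label{balls}
R_v=\ell_0\,c_{\{1,\dots,n\}}\,\mathrm{id}
+\sum_{\ell>\ell_0}\ \sum_{B\text{ of radius }\ell}c_B\,\pi_B.
\end{equation}
For a ball $B$ with at least two elements, let $W_B$ be the orthogonal complement
in $V_B$ of the spaces $V_{B'}$ for balls $B'\subsetneq B$. Its dimension is one
less than the number of maximal proper subballs of $B$, and $V$ is the orthogonal
sum of the $W_B$. For any ball $B'$, the operator $\pi_{B'}$ acts on $W_B$ as $1$
if $B\subseteq B'$ and as $0$ otherwise. So $R_v$ acts on $W_B$ as the scalar
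\begin{equation}\label{eigen}
\varepsilon_B=\sum_{h=1}^n\min(v_{ih},\rho_B)\,c_h,
\qquad\text{where } i\in B\text{ and }\rho_B=\min_{j,j'\in B}v_{jj'}.
\end{equation}

Suppose now that we are given one site or two. Let $\Lambda$ be the $\Q$-span of
their numbers $c_i$. It contains all the eigenvalues \eqref{eigen}, and
$1\notin\Lambda$ by \eqref{indep}. For a $\Q$-linear map $\lambda:\Lambda\to\Q$,
let $\lambda(R_v)$ be the operator obtained by applying $\lambda$ to the
eigenvalues of $R_v$. It is a replica of $R_v$ in the sense of Chevalley. Let
$\fg$ be the Lie algebra generated over $\Qa$ by all the $\lambda(R_v)$. In the
case of two sites, we take instead the pairs $(\lambda(R_v),\lambda(R'_v))$ in
$\fgl(V)\oplus\fgl(V')$. Note that $R_v$, respectively $(R_v,R_v')$, is a linear
combination of these generators.

\begin{proposition}\label{one}
For one site that does not lie in $k$, we have $\fg\supseteq\fsl(V)$.
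\end{proposition}

\begin{proof}
We may extend scalars to $\mathbb C$. The generators are self-adjoint, so $\fg$ is
closed under adjoints. Let $\Phi=\{i:x_i\in k\}$ and let $M$ be its complement.
Then $1\leq|M|\leq r$ and $|\Phi|\geq n-r\geq3(r^2+1)$.

We have $v_{pq}=0$ for distinct $p,q\in\Phi$. So a ball of radius at most $0$
contains all of $\Phi$ or none of it, and a ball of positive radius contains at
most one element of $\Phi$. Given $v$ and $p\in\Phi$, there is
$q\in\Phi\setminus\{p\}$ with $B_v(q,1)=\{q\}$, because $|\Phi|>r+1$. Take
$\lambda(c_p)=1$, $\lambda(c_q)=-1$ and $\lambda(c_h)=0$ otherwise. Then
\eqref{balls} shows that
$$H_{v,p}:=\sum_{\ell\geq1}\pi_{B_v(p,\ell)}=\lambda(R_v)\in\fg.$$

\emph{Step 1. The action of $\fg$ on $V$ is irreducible.}
Let $U$ be an invariant subspace. Its orthogonal complement $U^\perp$ in $V$ is
invariant too. Call a subspace \emph{split} if the orthogonal projection onto $U$
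preserves it. Sums, intersections and orthogonal complements of split subspaces
are split.

Let $B=B_v(p,\ell)$ with $p\in\Phi$ and $\ell\geq1$. The projections in the sum
defining $H_{v,p}$ are nested, so $\pi_B$ is a polynomial in $H_{v,p}$. Hence
$\pi_B$ preserves $U$ and $U^\perp$, and $V_B$ is split. Every $j\in M$ lies in
such a ball about $p$, since $x_j-x_p$ has a zero. Summing over $v$, we find that
$V_{M\cup\{p\}}$ is split. Intersecting two of these spaces, we find that $V_M$ is
split. So the orthogonal complement of $V_M$ in $V_{M\cup\{p\}}$ is a split line.
It is spanned by
$$g_p=c_p^{-1}e_p-c_M^{-1}\sum_{j\in M}e_j.$$
For $p\neq q$ we have $\langle g_p,g_q\rangle=c_M^{-1}\neq0$. After exchanging $U$
and $U^\perp$ if necessary, all the $g_p$ therefore lie in $U$. They span the
orthogonal complement of $V_M$ in $V$, so $U^\perp\subseteq V_M$.

Let $u\in U^\perp$ and let $B$ be as above. Both $u$ and $\pi_Bu$ vanish at $p$,
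which forces $\pi_Bu$ to be the product of $u$ with the indicator function of $B$.
By Lemma \ref{three}, these indicator functions separate the points of $M$. So
$U^\perp$ is closed under multiplication by the indicator function of each point
of $M$. No nonzero vector of $V$ is supported at one point, and so $U^\perp=0$.

\emph{Step 2. We have $\fsl(U)\subseteq\fg$ for some $3$-dimensional
$U\subseteq V$.}
Here operators on a subspace are extended by zero on its orthogonal complement in
$\mathbb C^n$. We write them as matrices in the orthonormal basis
$(c_i^{-1/2}e_i)$.

Fix $j\in M$. For each $p\in\Phi$ choose $v$ with $v_{pj}>0$, and put
$H_p=H_{v,p}$. This is a real positive semidefinite matrix supported on the rows
and columns $M\cup\{p\}$. Let $w_p\in\mathbb R^M$ be the part of its $p$th column
indexed by $M$. The entries of $w_p$ are nonpositive and the $j$th is negative.
Hence $w_p\cdot w_q>0$ for all $p,q\in\Phi$.

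Choose disjoint sets $I_1,I_2,I_3\subseteq\Phi$, each of size $r^2+1$. For each
$t$ there is a combination $G_t=\sum_{p\in I_t}\alpha_pH_p$, with real
coefficients not all zero, whose $M\times M$ block vanishes. For $t=2,3$ the
matrix $J_t=[G_t,G_1]$ is skew-symmetric and supported on
$(I_t\times I_1)\cup(I_1\times I_t)$. Its entry at $(q,p)\in I_t\times I_1$ is
$\alpha_q\alpha_p\,w_q\cdot w_p$.

Fix $p\in I_1$ with $\alpha_p\neq0$. Let $y_t$ and $u$ be the $p$th columns of
$J_t$ and $H_p$. The vectors $u,y_2,y_3$ are nonzero elements of $V$ with disjoint
supports. The supports of $J_t$ and $H_p$ share only the index $p$, so
$$[J_t,H_p]=y_tu^{\mathsf T}+uy_t^{\mathsf T}.$$
Now $H_py_t=0$ and $u$ is in the range of $H_p$. So $uy_t^{\mathsf T}$ is a sum of
eigenvectors of $\ad H_p$ with positive eigenvalues, and $y_tu^{\mathsf T}$ is a
sum of eigenvectors with negative eigenvalues. Both therefore lie in $\fg$. These
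four matrices generate $\fsl(U)$, where $U$ is spanned by $u,y_2,y_3$.

\emph{Step 3. Conclusion.}
Take $U\subseteq V$ of maximal dimension with $\fsl(U)\subseteq\fg$, and suppose
$U\neq V$. Since $\dim U\geq3$, the block $\Hom(U,U^\perp)$ is an isotypic
component of the $\fsl(U)$-module $\fgl(V)$. By Step 1, some element of $\fg$ has
a nonzero component in this block. So $\fg$ contains $\Hom(U,\mathbb Cy)$ for some
nonzero $y\in U^\perp$, and it contains the adjoints of these maps. Hence
$\fsl(U+\mathbb Cy)\subseteq\fg$, contrary to the choice of $U$.
\end{proof}

\begin{proposition}\label{two}
For two distinct sites, neither of which lies in $k$, taking traceless parts maps
$\fg$ onto $\fsl(V)\oplus\fsl(V')$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{one} and Goursat's lemma, the image is the graph
of an isomorphism $\fsl(V)\to\fsl(V')$. So the sites have the same level, and the
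isomorphism has the form $X\mapsto gXg^{-1}$ or
$X\mapsto-gX^{\mathsf T}g^{-1}$. Hence for every $v$ the spectra of $R_v$ and
$\pm R_v'$ agree up to translation, multiplicities included.

Keep the notation $\Phi,M$, and use primes for the second site. Let $B_0$ be the
ball of radius $0$ containing $\Phi$. Then $\rho_{B_0}=0$ and
$\dim W_{B_0}\geq|\Phi|-1>\frac12\dim V$. So $\varepsilon_{B_0}$ is the only
eigenvalue of $R_v$ whose multiplicity exceeds $\frac12\dim V$. Putting
$\Delta_v=\{\varepsilon_B-\varepsilon_{B_0}\}_B$, we obtain
$\Delta_v=\pm\Delta'_v$. If $\gamma\neq\gamma'$, then \eqref{indep} gives
$\Delta_v=\{0\}$ for all $v$, contradicting Proposition \ref{one}. So
$\gamma=\gamma'$.

Expand the elements of $\Delta_v$ in the basis $(c_h)$. By \eqref{eigen}, the
coefficient of $c_p$ in $\varepsilon_B-\varepsilon_{B_0}$ is
$\min(v_{ip},\rho_B)$ for $p\in\Phi$ and $i\in B$. As $p$ ranges over $\Phi$,
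either these coefficients are all equal and nonpositive, or one is positive and
the rest are zero.

Fix $p\in\Phi\cap\Phi'$. Consider the elements of $\Delta_v\cup-\Delta_v$ in which
$c_p$ has positive coefficient and $c_q$ has coefficient zero for all other
$q\in\Phi\cap\Phi'$. This set is the same for the two sites. By the previous
paragraph, it consists exactly of the elements of $\Delta_v$ in which $c_p$ has
positive coefficient. Put $\mu=\max_{h\neq p}v_{ph}\geq0$. The set is empty if and
only if $\mu=0$. If $\mu>0$, the largest coefficient of $c_p$ that occurs is
$\mu$, and it occurs for the balls $B\subseteq B_v(p,\mu)$. Among the
corresponding elements, the smallest real number comes from $B_v(p,\mu)$ itself
and equals
$$\mu\,c_p+\sum_{h\neq p}\max(v_{ph},0)\,c_h.$$
In either case the set determines $\max(v_{ph},0)$ for all $h\neq p$. Therefore
$x_h-x_p$ and $x'_h-x'_p$ have the same divisor of zeros.

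For $p>r$ we have $x_p=x_p'$. It follows that $M=M'$, and by Lemma \ref{three}
that $x_h=x'_h$ for $h\in M$. Finally, for any $p\in\Phi$ and $h\in M$, the
functions $x_h-x_p$ and $x_h-x'_p$ have a common zero, so $x_p=x'_p$. The two
sites are thus equal, a contradiction.
\end{proof}

\section{Independence of solutions}\label{sind}
\noindent
We pass from residues to differential forms by means of the following lemma.

\begin{lemma}\label{degree}
Let $K$ be a function field of one variable over an algebraically closed field
$k$, and let $T$ be a finite-dimensional $k$-space. Let
$\omega=\sum_iA_i\,df_i/f_i$, where $A_i\in\mathrm{End}(T)$ and $f_i\in K^\times$.
Suppose that the eigenvalues of all the residues of $\omega$ lie in a
$\Q$-subspace $\Lambda\subseteq k$ with $1\notin\Lambda$. Then every $K$-subspace
$W\subseteq T\otimes K$ that is stable under the connection $d-\omega$ is defined
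over $k$ and is invariant under the residues of $\omega$.
\end{lemma}

\begin{proof}
Let $\xi\in\bigwedge^{\dim W}T\otimes K$ be the Pl\"ucker vector of $W$, scaled so
that one coordinate is $1$. For the induced action of $\omega$ we have
$d\xi-\omega\xi=\varphi\,\xi$ with $\varphi\in\Omega_{K/k}$. At a valuation $v$
with uniformiser $z$, write $\xi=z^{m_v}\xi_v$, where $\xi_v$ is regular and does
not vanish at $v$. Then $m_v\leq0$, and
$$d\xi_v-\omega\xi_v=(\varphi-m_v\,dz/z)\,\xi_v.$$
So $\varphi$ has at most a simple pole at $v$, and $m_v-\res_v\varphi$ is an
eigenvalue of $\res_v\omega$ on the exterior power. It therefore lies in
$\Lambda$. By the residue theorem, $\sum_vm_v\in\Lambda\cap\Z=\{0\}$. Hence every
$m_v$ is zero, so $\xi$ is constant and $W=W_0\otimes K$ with $W_0\subseteq T$.
Now $\omega W_0\subseteq W_0\otimes\Omega_{K/k}$, and we take residues.
\end{proof}

\begin{theorem}\label{AS}
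Let $F$ be a differential field whose field of constants $C$ is algebraically
closed. Let $s_1,\dots,s_q$ be distinct nonconstant sites in $F$, and let $Z_i$ be
a solution at $s_i$. Then the coordinates of the forms $\eta(s_i,Z_i)$, taken
together, are $F$-linearly independent in $\Omega_{F/C}$.
\end{theorem}

\begin{proof}
Let $\fs$ be the direct sum of the $q$ special linear Lie algebras over $C$, and
write $Z$, $\omega$, $\eta$ for the corresponding tuples. Let $\fh\subseteq\fs$ be
the smallest $C$-subspace with $\eta\in\fh\otimes_C\Omega_{F/C}$. In a basis of
$\fh$ we have $\eta=\sum h_\alpha\otimes\eta_\alpha$. The $\eta_\alpha$ are
independent over $C$ and horizontal by Lemma \ref{flat}, so they are independent
over $F$. We must show that $\fh=\fs$.

By Lemma \ref{flat},
$$\sum_\alpha h_\alpha\otimes d\eta_\alpha
+\sum_{\alpha<\beta}[h_\alpha,h_\beta]\otimes(\eta_\alpha\wedge\eta_\beta)=0.$$
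The forms $\eta_\alpha\wedge\eta_\beta$ are independent, so $\fh$ is a Lie
subalgebra. A subalgebra of a finite direct sum of at least two simple Lie
algebras that maps onto each pair of summands is the whole sum (Ribet's lemma
\cite{Ribet}). The projection of $\fh$ to some of the summands is the subspace
defined in the same way from those sites alone. So we may assume $q\leq2$.

Let $K_0$ be the field generated over $C$ by the sites and the entries of the
$Z_i$, with transcendence basis $(\tau_j)$. A general $C$-linear combination of
the derivations $\partial/\partial\tau_j$ is nonzero on some coordinate of each
site. Let $k$ be the algebraic closure of its kernel, and let $K=K_0k$. Then $K$
is a function field of one variable over $k$, and no $s_i$ lies in $k$. By
\eqref{exact} we have $\eta\in\fh\otimes\Omega_{K_0/C}$, and we map this form to
$\fh\otimes\Omega_{K/k}$.

For $h\in\fh$ we have
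$$d(ZhZ^{-1})-[\omega,ZhZ^{-1}]=Z[\eta,h]Z^{-1}.$$
So $W=Z(\fh\otimes K)Z^{-1}$ is stable under $d-\ad\omega$. The eigenvalues of the
residues of $\ad\omega$ lie in the space $\Lambda$ of Section \ref{slin}. By Lemma
\ref{degree}, $W$ is invariant under each $\ad R_v$, where for $q=2$ we write
$R_v$ for the pair of operators. On the eigenspace of $\ad R_v$ with eigenvalue
$\varepsilon$, the operator $\ad\lambda(R_v)$ is the scalar
$\lambda(\varepsilon)$. So $W$ is invariant under $\ad\fg$. By Propositions
\ref{one} and \ref{two}, it is an ideal of $\fs\otimes K$. Hence $\fh$ is a sum of
simple summands of $\fs$.

Suppose that the $i$th summand is missing. Then $dZ_i=\omega_{s_i}Z_i$, so a
column of $Z_i$ spans a line stable under $d-\omega_{s_i}$. By Lemma \ref{degree},
this line is invariant under the operators $R_v$ of the site $s_i$, and hence
under all the $\lambda(R_v)$. This contradicts Proposition \ref{one}.
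\end{proof}

We need a relative form of the theorem, in which new constants are allowed.

\begin{corollary}\label{relative}
Let $A\subseteq E$ be differential fields, with $A$ differentially closed. Let
$s_1,\dots,s_q$ be distinct nonconstant sites in $E$, none lying in $A$, and let
$Z_i$ be a solution at $s_i$ in $E$. Then the coordinates of the $\eta(s_i,Z_i)$
are linearly independent in $\Omega_{E/A}$ modulo the span of
$\{de:e\in E,\ \delta e=0\}$.
\end{corollary}

\begin{proof}
Let $C$ be the constants of $A$, and list the coordinates as $\eta_\alpha$. If the
statement fails, there is a relation
$$\sum_\alpha f_\alpha\eta_\alpha
=\sum_\beta g_\beta\,de_\beta+\sum_{j=1}^th_j\,db_j\qquad\text{in }\Omega_{E/C},$$
where, say, $f_1\neq0$, the $e_\beta$ are constants, and $b_j\in A$. Differentials
commute with direct limits. So the relation already holds in $\Omega_{R/C}$ for
some finitely generated $C$-subalgebra $R\subseteq E$ that contains all the
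elements involved, including the inverses of the differences $x_i-x_j$.

Since $A$ is existentially closed in $E$, there is a $C$-algebra homomorphism
$\sigma:R\to A$ such that
\begin{itemize}
\item $\sigma b_j=b_j$, $\sigma e_\beta\in C$ and $\sigma f_1\neq0$;
\item the $\sigma s_i$ are distinct nonconstant sites, and $\sigma Z_i$ is a
solution at $\sigma s_i$.
\end{itemize}
As no $s_i$ lies in $A$, we may also require the $\sigma s_i$ to avoid any given
finite set of sites. Applying $\sigma$ to the relation, we get a nontrivial
combination of the coordinates of the $\eta(\sigma s_i,\sigma Z_i)$ that lies in
the span of $db_1,\dots,db_t$ in $\Omega_{A/C}$.

Do this $t+1$ times, with disjoint sets of sites. The resulting $t+1$ forms are
independent by Theorem \ref{AS}, but they lie in a space of dimension at most $t$.
This is a contradiction.
\end{proof}

\section{Changing the derivation}\label{schange}
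\noindent
We now consider inclusions of fields that need not respect the derivations. All
differentially closed fields in this section have the same field of constants $C$.

\begin{definition}
Let $(A,\delta_A)$ and $(B,\delta_B)$ be differentially closed, with $A$ a
subfield of $B$. Choose a $\delta_B$-solution $Z_s$ at each site $s$ of $B$ that
does not lie in $A$. We write $A\leq B$ if the coordinates of all the forms
$\eta(s,Z_s)$ are linearly independent in $\Omega_{B/A}$.
\end{definition}

Another choice of $Z_s$ conjugates $\eta(s,Z_s)$ by a constant matrix, so the
choice does not matter. If $\delta_B$ extends $\delta_A$, then $A\leq B$ by
Corollary \ref{relative}.

\begin{proposition}\label{extend}
Suppose $A\leq B$, and let $\cS$ be any set of sites of $B$ that do not lie in
$A$. There is a differentially closed field $(E,\delta_E)$ with constants $C$ such
that:
\begin{enumerate}[label=(\roman*)]
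\item $B$ is a subfield of $E$, and $\delta_E$ extends $\delta_A$.
\item Let $s$ be a site of $B$ not lying in $A$, and let $Z$ be a matrix over $B$.
Then $Z$ is a $\delta_E$-solution at $s$ if and only if $s\in\cS$ and $Z$ is a
$\delta_B$-solution at $s$.
\item $B\leq E$.
\item Suppose that $\delta_B$ extends $\delta_A$, and let $x\in B$. If
$\delta_Ex\in B$, then $\delta_Ex=\delta_Bx$. If $x$ is differentially
transcendental over $A$ in $B$, then it is so in $E$, and $\delta_Ex\notin B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $\delta_B$-solution $Z_s$ for each $s\in\cS$, and let $\Theta$ be the
family of coordinates of the forms $\eta(s,Z_s)$ in $\Omega_{B/C}$. Since
$A\leq B$, there are elements $b_i\in B$ such that $\Theta$ and the $db_i$ form a
basis of $\Omega_{B/A}$. By \eqref{exact},
\begin{equation}\label{split}
\Omega_{B/C}=(B\otimes\Omega_{A/C})\oplus\mathrm{span}_B(\Theta)
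\oplus\bigoplus_iB\,db_i.
\end{equation}
Let $E_0$ be obtained from $B$ by adjoining indeterminates $u_{i,l}$ for $l\geq1$,
and put $u_{i,0}=b_i$. Using \eqref{split}, define a derivation $\delta_E$ of
$E_0$ that extends $\delta_A$, annihilates $\Theta$, and sends $u_{i,l}$ to
$u_{i,l+1}$ for all $l\geq0$. Let $E$ be a differential closure of $E_0$. Then (i)
holds, and each $Z_s$ is a $\delta_E$-solution at $s$.

The forms in $\Theta$ and the $du_{i,l}$ for $l\geq0$ make up a basis of
$\Omega_{E_0/A}$. The Lie derivative of $\delta_E$ annihilates $\Theta$ by Lemma
\ref{flat}, and it sends $du_{i,l}$ to $du_{i,l+1}$. If a form involves some
$du_{i,l}$, then each application of the Lie derivative raises the largest such
$l$ by one. Therefore:
\begin{equation}\label{torsion}
\text{every torsion form in }E\otimes\Omega_{E_0/A}
\text{ lies in the span of }\Theta.
\end{equation}

We show next that the field $C'$ of constants of $E_0$ is $C$. Let $\cS_0$ be the
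set of sites in $\cS$ that are constant for $\delta_E$, and let
$\Theta_0\subseteq\Theta$ be the corresponding subfamily. For $s\in\cS_0$ we have
$\delta_EZ_s=0$, so $\Theta_0\subseteq\Omega_{C'/C}$. Let $e\in C'$. Then $de$ is
horizontal, so by \eqref{torsion} it lies in the span of $\Theta$ in
$\Omega_{E_0/A}$. By Corollary \ref{relative}, it lies in the span of $\Theta_0$.
Since $C'$ and $A$ are linearly disjoint over $C$, the map
$E_0\otimes\Omega_{C'/C}\to\Omega_{E_0/A}$ is injective. So $de$ lies in the span
of $\Theta_0$ already in $\Omega_{E_0/C}$.

If in addition $e\in B$, then the same holds in $\Omega_{B/C}$. As $\delta_B$
annihilates $\Theta_0$, we get $\delta_Be=0$, that is, $e\in C$. Applied to the
coordinates of a site in $\cS_0$, this would put the site in $C\subseteq A$. So
$\cS_0$ is empty. Hence $de=0$ in $\Omega_{E_0/C}$ for every $e\in C'$, and
$C'=C$. It follows that the constants of $E$ are $C$. In particular, every site of
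$E$ that does not lie in $A$ is nonconstant.

(ii) If $s\in\cS$, the solutions at $s$ for either derivation are the matrices
$Z_sg$ with $g$ over $C$ of determinant $1$. Suppose that $s\notin\cS$ and that
$Z$ is a $\delta_E$-solution at $s$ with entries in $B$. The coordinates of
$\eta(s,Z)$ are horizontal and lie in $\Omega_{B/A}$. By \eqref{torsion} they lie
in the span of $\Theta$, contradicting Corollary \ref{relative}.

(iii) Take $\delta_E$-solutions at sites of $E$ that do not lie in $B$. Suppose
that a nontrivial combination of the coordinates of their forms vanishes in
$\Omega_{E/B}$. In $\Omega_{E/A}$ this combination is torsion and belongs to
$E\otimes\Omega_{B/A}$. By \eqref{torsion} it lies in the span of $\Theta$, again
contradicting Corollary \ref{relative}.

(iv) Expand $dx$ according to \eqref{split}. If some $db_i$ occurs, then
$\delta_Ex$ involves $u_{i,1}$, so it is not in $B$. By \eqref{torsion}, $x$ is
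then differentially transcendental over $A$ in $E$. If no $db_i$ occurs, then
$\delta_Ex=\delta_Bx$, because the two derivations agree on the first two
summands. In that case $dx$ lies in the span of $\Theta$ in $\Omega_{B/A}$. So it
is torsion for $\delta_B$, and $x$ is differentially algebraic over $A$ in $B$.
\end{proof}

\section{Construction of the reducts}\label{sred}
\noindent
For $1\leq m\leq N$ and a differential field $F$, let
$$X_m(F)=\{(a,\gamma,Z):(m,\gamma,a)\text{ is a site and }Z
\text{ is a solution at it}\}\subseteq F^{r_{m+1}}.$$
Let $Y_0\subseteq F^2$ be either the graph of the derivation or the empty set, and
define
$$Y_m=\{(a,\gamma,Z)\in X_m:a\notin Y_{m-1}\}\qquad(1\leq m\leq N).$$
Since $\Gamma$ is the set of roots of a polynomial over $\Q$, all these sets are
quantifier-free definable without parameters in the language of differential
rings.

In a differentially closed field, every $a\in F^{r_m}$ extends to a tuple of
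$X_m$. Hence
\begin{equation}\label{recover}
a\in Y_{m-1}\iff\forall\gamma\,\forall Z\ \ (a,\gamma,Z)\notin Y_m.
\end{equation}
Put $P=Y_N$. By \eqref{recover}, the set $Y_{N-i}$ is defined in $F_P$ by a
$\Pi_i$ formula without parameters. We will show that none of the quantifier
blocks can be saved.

\begin{definition}
An inclusion $A\subseteq B$ of differentially closed fields with constants $C$ is
\emph{$j$-good} if $A\leq B$ and $Y_m(A)=Y_m(B)\cap A^{r_{m+1}}$ for all $m$ with
$j\leq m\leq N$.
\end{definition}

An inclusion of differential fields of this kind is $j$-good for every $j$.

\begin{lemma}\label{good}
Suppose that $A\subseteq B$ is $j$-good, where $0\leq j<N$. Let $\cS$ be the set
of sites $(m,\gamma,a)$ of $B$, not lying in $A$, such that $m>j$ and
$a\notin Y_{m-1}(B)$. Let $E$ be given by Proposition \ref{extend}. Then
$B\subseteq E$ is $(j+1)$-good.
\end{lemma}

\begin{proof}
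We refer to parts (i)--(iv) of Proposition \ref{extend}. By (iii) we have
$B\leq E$.

We show first that for $m\geq j$, every tuple of $B$ in $Y_m(E)$ is in $Y_m(B)$.
Suppose $m=0$, so that $j=0$. If $Y_0$ is empty there is nothing to prove.
Otherwise $\delta_B$ extends $\delta_A$, and the claim follows from (iv). Now let
$m\geq1$, and let the tuple be $(a,\gamma,Z)$. If $a$ does not lie in $A$, then by
(ii) the site is in $\cS$ and $Z$ is a $\delta_B$-solution. So the tuple is in
$Y_m(B)$. If $a$ lies in $A$, then so does $Z$, because $A$ contains a solution
and all the constants. The tuple is then in $Y_m(A)\subseteq Y_m(B)$.

Conversely, let $m>j$ and $(a,\gamma,Z)\in Y_m(B)$. Then $a\notin Y_{m-1}(B)$, so
$a\notin Y_{m-1}(E)$ by the previous paragraph. It remains to see that $Z$ is a
$\delta_E$-solution. If $a$ does not lie in $A$, this follows from (ii). If it
does, then $a\notin Y_{m-1}(A)$. So for a $\delta_A$-solution $Z_0$ at the same
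site we have $(a,\gamma,Z_0)\in Y_m(A)\subseteq Y_m(B)$. Thus $Z_0$ and $Z$ are
both $\delta_B$-solutions, and $Z=Z_0g$ for a matrix $g$ over $C$. By (i), $Z$ is
a $\delta_E$-solution.
\end{proof}

\begin{theorem}\label{main}
For every $N\geq1$ there is a set $P$, definable without parameters in $\DCF$,
such that the following hold for every $(F,\delta)\models\DCF$.
\begin{enumerate}[label=(\alph*)]
\item The graph of $\delta$ is defined in $F_P$ by a $\Pi_N$ formula without
parameters.
\item It is not defined in $F_P$ by any $\Sigma_N$ formula, even with parameters.
\item The theory of $F_P$ is neither model complete nor
$\Pi_{N+1}$-axiomatisable. This remains true after naming any set of elements
of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y_0$ be the graph of the derivation, and let $P=Y_N$. We have seen (a).

(b) Put $F_{-1}=F$, and let $F_0$ be a differential closure of
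$F\langle x\rangle$, where $x$ is a differential indeterminate. The constants are
unchanged, so $F_{-1}\subseteq F_0$ is $0$-good. Applying Lemma \ref{good} $N$
times, we obtain differentially closed fields $(F_i,\delta_i)$ with
$$F_{-1}\subseteq F_0\subseteq F_1\subseteq\dots\subseteq F_N.$$
The inclusion $F_{i-1}\subseteq F_i$ is $i$-good, and $\delta_{i+1}$ extends
$\delta_{i-1}$. So the reducts $(F_i)_P$ form a chain of substructures. Since
$\DCF$ is model complete, we also have $(F_{i-1})_P\preceq(F_{i+1})_P$. By Lemma
\ref{sandwich}, $\Sigma_N$ formulas pass from $(F_0)_P$ to $(F_1)_P$.

Suppose that a $\Sigma_N$ formula $\varphi$ with parameters in $F$ defines the
graph of $\delta$. Both $F_0$ and $F_1$ are elementary extensions of the
differential field $F$, so $\varphi$ defines the graphs of $\delta_0$ and
$\delta_1$ in them. The formula $\varphi(x,\delta_0x)$ holds in $F_0$, and hence
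in $F_1$. So $\delta_1x=\delta_0x$. But $\delta_1x\notin F_0$ by Proposition
\ref{extend}(iv).

(c) The failure of model completeness follows from (a) and (b). For the other
assertion, note that $x$ is still differentially transcendental over $F$ in $F_1$,
by Proposition \ref{extend}(iv). So we can repeat the construction in (b) with
$F_1$ in place of $F_0$, and so on. This gives a chain
$G_0\subseteq G_1\subseteq\cdots$ of reducts of differentially closed extensions
of $F$. Each inclusion preserves $\Sigma_N$ formulas, and the derivative of $x$ in
$G_{i+1}$ does not belong to $G_i$.

Let $G$ be the union of the chain. The inclusions preserve and reflect
$\Pi_{N-1}$ formulas. By the usual induction for unions of chains, so does each
inclusion $G_i\subseteq G$. Hence $\Sigma_N$ formulas pass from $G_i$ to $G$, and
$G$ satisfies every $\Pi_{N+1}$ sentence over $F$ that is true in $F_P$.

Let $\psi$ be the formula in (a). If the theory were $\Pi_{N+1}$-axiomatisable,
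then $G$ would be a model of it, so $G\models\psi(x,y)$ for some $y$. Choose $i$
with $y\in G_i$. As $\psi$ is $\Pi_N$, the formula $\psi(x,y)$ holds in $G_{i+1}$.
So the derivative of $x$ in $G_{i+1}$ belongs to $G_i$, a contradiction.
\end{proof}

The other choice of $Y_0$ shows that quantifier complexity is also unbounded when
the derivation is not definable.

\begin{theorem}\label{second}
For every $N\geq2$ there is a set $P$, definable without parameters in $\DCF$,
such that the following hold for every $(F,\delta)\models\DCF$. The derivation is
not definable in $F_P$, even with parameters. Some set is $\Pi_{N-1}$-definable in
$F_P$ without parameters, but is not $\Sigma_{N-1}$-definable in $F_P$ with
parameters.
\end{theorem}

\begin{proof}
Let $Y_0$ be empty, so that $Y_1=X_1$, and let $P=Y_N$. Then $Y_1$ is
$\Pi_{N-1}$-definable in $F_P$. Take $F_{-1}\subseteq F_0$ and $x$ as in the
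previous proof.

The inclusion $F_{-1}\subseteq F_0$ is $1$-good. Applying Lemma \ref{good} for
$j=1,\dots,N-1$ gives a chain $F_0\subseteq\dots\subseteq F_{N-1}$. By Lemma
\ref{sandwich}, $\Sigma_{N-1}$ formulas pass from $(F_0)_P$ to $(F_1)_P$. The set
$\cS$ used to construct $F_1$ contains no site of level $1$. So by Proposition
\ref{extend}(ii), a tuple $(a,\gamma,Z)\in Y_1(F_0)$ with $a=(x,0)$ is not in
$Y_1(F_1)$. Hence $Y_1$ is not $\Sigma_{N-1}$-definable over $F$.

To see that $\delta$ is not definable, start again from $F_{-1}\subseteq F_0$, and
apply Proposition \ref{extend} infinitely often. At each step let $\cS$ consist of
all the sites of $B$ that do not lie in $A$. We claim that every inclusion in the
resulting chain preserves and reflects each $X_m$. Suppose that $A\subseteq B$
does so, and consider a site of $B$. If it does not lie in $A$, we use Proposition
\ref{extend}(ii). If it does, then a $\delta_A$-solution is also a solution for
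$\delta_B$ and $\delta_E$, so the three sets of solutions coincide. This proves
the claim.

Since $Y_0$ is empty, $P$ is quantifier-free definable from $X_1,\dots,X_N$. So the
reducts $(F_i)_P$ form an infinite chain of substructures with
$(F_i)_P\preceq(F_{i+2})_P$. By Lemma \ref{sandwich}, $(F_0)_P\preceq(F_1)_P$. As
$\delta_1x\neq\delta_0x$, no formula over $F$ defines the derivation.
\end{proof}

\end{document}
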